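\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\GG}{\mathbb G}
\newcommand{\Q}{\mathcal Q}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\EE}{\mathcal E}
\newcommand{\kk}{\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Non-radial threshold solutions]{Non-radial threshold solutions for the energy-critical quadratic NLS system}
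\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the quadratic Schr\"odinger system in dimension six at and below the energy of the ground state $\Q$, with no mass-resonance condition. When the kinetic energy is at most that of $\Q$, we classify all solutions in $\dot H^1$, with no symmetry assumption. When it is larger, we show that every solution except one special orbit blows up in finite time if it is radial, cylindrical or doubly radial; neither finite mass nor finite variance is required. For finite-mass data without symmetry, we obtain blow-up in finite or infinite time, with the same exception.
\end{abstract}

\maketitle

\section{Introduction}

We consider the following model of Raman amplification in a plasma:
\begin{equation}\label{NLS}\tag{NLS system}
\begin{cases}
i\partial_t u_1+\Delta u_1+\overline{u_1}u_2=0,\\
i\partial_t u_2+\kk\Delta u_2+u_1^2=0,
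\end{cases}
\qquad (t,x)\in\R\times\R^6,\quad \kk>0.
\end{equation}
With $u=(u_1,u_2)$, $D=\operatorname{diag}(1,\kk)$ and $\NN(u)=(\overline{u_1}u_2,u_1^2)$, it reads $i\partial_tu+D\Delta u+\NN(u)=0$. Each $u_0\in\dot H^1$ generates a unique maximal solution on an interval $(T_-,T_+)\ni0$. This solution conserves the energy $E=\frac12H-\frac12P$, where
\[
H(u)=\|\nabla u_1\|_{2}^2+\tfrac\kk2\|\nabla u_2\|_{2}^2,\qquad P(u)=\RE\int u_1^2\overline{u_2}\,dx.
\]
If $u_0\in L^2$, it also conserves the mass $\|u\|_2^2$ and the momentum $\int j(u)\,dx$, where $j(u)=\IM(\overline{u_1}\nabla u_1+\frac12\overline{u_2}\nabla u_2)$.

By the \emph{symmetries} of the system we mean time translation, the time reversal $u\mapsto\overline{u(-t)}$, and the group $\GG$ of the maps
\[
(gf)(x)=\lambda^{-2}\big(e^{i\theta}f_1,e^{2i\theta}f_2\big)\big(\tfrac{x-x_0}{\lambda}\big),\qquad g=(\theta,\lambda,x_0),
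\]
with time rescaled by $\lambda^2$. Galilean invariance holds only in the mass-resonant case $\kk=\frac12$. The ground state is the stationary solution
\[
\Q=(\sqrt\kk\,Q,Q),\qquad Q(x)=\big(1+\tfrac{|x|^2}{24}\big)^{-2},\qquad \Delta Q+Q^2=0;
\]
see \cite{HOT}. The following is known.

\begin{theorem}[\cite{GMXZ,IKN,ACM}]\label{known}
Let $u_0\in\dot H^1$.
\begin{enumerate}[label=\rm(\roman*)]
\item Suppose $E(u_0)<E(\Q)$. If $H(u_0)<H(\Q)$, and either $u_0$ is radial or $\kk=\frac12$, then $u$ scatters. If $H(u_0)>H(\Q)$, and $u_0$ is radial and in $L^2$, then $u$ blows up in finite time.
\item Suppose $E(u_0)=E(\Q)$ and $u_0$ is radial. Up to the symmetries, the alternatives in {\rm(i)} persist, except for two solutions $\G^\pm$.
\end{enumerate}
\end{theorem}

Part (ii) is the main theorem of Ardila, Cely and Meng \cite{ACM}, which is modelled on the work of Duyckaerts and Merle \cite{DM}. Our aim is to remove the hypotheses of radial symmetry, mass resonance and finite mass. We first describe the exceptional solutions. They appear in \cite{ACM}, and we construct them again below.

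\begin{theorem}\label{special}
Fix $\kk>0$. There are radial solutions $\G^\pm$ of finite mass with $E(\G^\pm)=E(\Q)$ and $H(\G^-)<H(\Q)<H(\G^+)$, which converge exponentially to $\Q$ in $\dot H^1$ as $t\to+\infty$. The solution $\G^-$ is global and scatters as $t\to-\infty$, and $\G^+$ blows up in finite negative time.
\end{theorem}

Call a closed subgroup $\Gamma\subset O(6)$ \emph{admissible} if its fixed vectors form a subspace of dimension at most one, and every other orbit has dimension at least two. Examples are $O(6)$, $O(5)$ and $O(3)\times O(3)$. Our main result is the following.

\begin{theorem}\label{main}
Fix $\kk>0$, and let $u_0\in\dot H^1$ satisfy $E(u_0)\le E(\Q)$.
\begin{enumerate}[label=\rm(\roman*)]
\item If $H(u_0)<H(\Q)$, then $u$ is global. Either it scatters in both time directions, or $u=\G^-$ up to the symmetries.
\item If $H(u_0)=H(\Q)$, then $u=\Q$ up to the symmetries.
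\item Suppose that $H(u_0)>H(\Q)$, and that $u$ is not $\G^+$ up to the symmetries.
\begin{enumerate}[label=\rm(\alph*)]
\item If $u_0$ is invariant under an admissible group, then $T_-$ and $T_+$ are finite.
\item If $u_0\in L^2$, then either $T_+<\infty$ or $\limsup_{t\to\infty}\|u\|_{L^4([t,t+1]\times\R^6)}=\infty$. The same holds in negative time.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{corollary}
Up to the symmetries, $\Q$ is the only solution with $E\le E(\Q)$ and $H\le H(\Q)$ that scatters in neither time direction.
\end{corollary}

For $\kk\ne\frac12$, part (i) is new even when $E(u_0)<E(\Q)$. The corresponding sub-threshold result in dimension five was recently proved by Inui and Nishimura \cite{IN}. At the threshold, (i) is new for every $\kk$; for the scalar equation see \cite{SZ,CW}.

In part (iii)(a), the radial case is the analogue of a recent theorem of Ma, Miao, Yang, Zhang and Zheng \cite{MMYZZ} for the scalar equation. Cylindrical solutions of the system were studied in \cite{DF} under a finite variance condition along the axis. Part (iii)(b) is in the spirit of \cite{HR,DWZ}.

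Part (iii) falls short of the statement one expects, namely finite-time blow-up for all data other than $\G^+$. We do not prove this. For the scalar equation, finite-time blow-up without symmetry or finite variance has so far been obtained only for critical regularity $0<s_c\le\frac12$ \cite{Y,LY}, whereas here $s_c=1$.

We follow the concentration-compactness scheme of \cite{KM,KV} and the threshold analysis of \cite{DM}, with three additions.
\begin{itemize}
\item The momentum cannot be removed by a Galilean boost. As in Pausader \cite{Pa} and in \cite{IN}, we use the virial identity in the five directions orthogonal to it. Lemma~\ref{sign} gives the sign of this partial virial on both sides of $\Q$, up to and including the threshold. The same lemma removes the variance condition along the axis.
\item Since the nonlinearity is quadratic, every solution obeys an $L^2$ estimate that can replace conservation of mass (Lemma~\ref{low}).
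\item We do not follow the modulation parameters along a general non-radial orbit. As in \cite{MMYZZ}, we take a limit at the times when the orbit approaches $\Q$, and use the uniqueness of $\G^\pm$.
\end{itemize}
We do not use Theorem~\ref{known}. In particular, we never write the localized virial as the derivative of a weighted mass, as is done in \cite[Section 6]{ACM}; that identity requires $\kk=\frac12$.

\subsection*{Outline}
Section~\ref{S2} contains the local theory, the variational estimates and the virial identities. Sections~\ref{S3} and~\ref{S4} treat the linearized operator and the modulation analysis. The solutions $\G^\pm$ are constructed in Section~\ref{S5}. Sections~\ref{S6} and~\ref{S7} deal with the subcritical and supercritical cases, and Section~\ref{S8} completes the proofs. The appendices contain two compactness results.

\subsection*{Notation}
Function spaces consist of $\mathbb C^2$-valued functions on $\R^6$, and are regarded as real spaces. We put
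\[
\ip fh=\RE\int f_1\overline{h_1}+\tfrac12f_2\overline{h_2},\qquad (f,h)_H=\ip{-D\Delta f}{h},\qquad \|f\|=H(f)^{1/2},
\]
and $S(t)=e^{itD\Delta}$. We write $H_*=H(\Q)$, $E_*=E(\Q)$, $\delta(f)=|H(f)-H_*|$ and $\delta(t)=\delta(u(t))$. Finally,
\[
\A_\pm=\{f\in\dot H^1:\ E(f)\le E_*,\ \pm(H(f)-H_*)>0\}.
\]
Constants may depend on $\kk$.

\section{Preliminaries}\label{S2}

\subsection{Local theory}
For an interval $I$, write $L^4(I)=L^4(I\times\R^6)$ and $\|u\|_{W(I)}=\|\nabla u\|_{L^\infty_tL^2_x}+\|\nabla u\|_{L^2_tL^3_x}$. The $W(I)$ norm controls the $L^4(I)$ norm, and
\begin{equation}\label{bil}
\|\nabla(fh)\|_{L^1_tL^2_x}\lesssim\|\nabla f\|_{L^2_tL^3_x}\|\nabla h\|_{L^2_tL^3_x},\qquad
\|\nabla\NN(u)\|_{L^2_tL^{3/2}_x}\lesssim\|u\|_{L^4}\|u\|_W.
\end{equation}
Together with the Strichartz estimates, these give the standard local theory; see \cite[Section 2]{GMXZ}.

\begin{theorem}\label{LWP}
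\begin{enumerate}[label=\rm(\roman*)]
\item If $t_0\in I$, then $\|u\|_{W(I)}$ is bounded in terms of $\|u(t_0)\|$ and $\|u\|_{L^4(I)}$. If $\|u\|_{L^4([0,T_+))}<\infty$, then $T_+=\infty$ and $u$ scatters, that is, $\|u(t)-S(t)u_+\|\to0$ for some $u_+$. Each $u_+\in\dot H^1$ arises from a unique solution.
\item \emph{(Stability.)} Suppose $\|\tilde u\|_{W(I)}\le L$, and let $e=i\partial_t\tilde u+D\Delta\tilde u+\NN(\tilde u)$. If
\[
\|u(t_0)-\tilde u(t_0)\|+\|\nabla e\|_{L^1_tL^2_x+L^2_tL^{3/2}_x}\le\eps\le\eps(L),
\]
then $u$ exists on $I$ and $\|u-\tilde u\|_{W(I)}\le C(L)\eps$.
\end{enumerate}
\end{theorem}

We note three consequences. The lifespan is bounded below on a neighborhood of any compact set of data. A scattering solution satisfies $\|u(t)\|_3\to0$. Finally, taking $\tilde u=S(t)u_0$ in (ii) shows that $\|u\|_{W(I)}$ is bounded whenever $0\in I$ and $\|S(t)u_0\|_{L^4(I)}$ is small in terms of $\|u_0\|$.

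\begin{lemma}\label{weak}
Let $v_n$ be solutions on intervals exhausting $\R$, bounded in $W(J)$ for each compact $J$. Then a subsequence converges to a global solution $v$, weakly in $\dot H^1$ at each time and strongly in $L^2_{\rm loc}(\R;H^1_{\rm loc})$. Moreover $\|v\|_{W(J)}\le\liminf\|v_n\|_{W(J)}$.
\end{lemma}

\begin{proof}
By \eqref{bil} and local smoothing \cite{CS}, $\nabla v_n$ is bounded in $L^2(J;H^{1/2}_{\rm loc})$. By the equation, $\partial_tv_n$ is bounded in $L^\infty(J;\dot H^{-1})$. The Arzel\`a--Ascoli and Aubin--Lions theorems give the convergence, and we may pass to the limit in Duhamel's formula.
\end{proof}

To measure frequencies below $1/R$, we use the norm
\[
[f]_R=\big\|\min(|\xi|,R^{-1})\hat f\,\big\|_2 .
\]
It is nonincreasing in $R$, and it tends to $0$ as $R\to\infty$ uniformly on compact subsets of $\dot H^1$. It satisfies $[gf]_R=[f]_{R/\lambda}$ and $[f]_R\le R^{-1}\|f\|_2$.

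Let $Y\subset\R^6$ be a subspace of dimension $5$ or $6$, let $\Pi$ be the orthogonal projection onto $Y$, and let $y=\Pi x$. Split $f$ at frequency $1/R$, and apply the Sobolev inequality, or the Hardy inequality in $y$, to the low part. This gives
\begin{equation}\label{locmass}
\|f\|_{L^2(B(x,r))}\lesssim r[f]_R\quad(r\gtrsim R),\qquad \|f\|_{L^2(|y|\le2R)}\lesssim R[f]_R .
\end{equation}

\begin{lemma}\label{low}
For every maximal solution $u$ and every $B\ge1$,
\[
\lim_{R\to\infty}\ \sup\big\{[u(t)]_R:\ t\in(T_-,T_+),\ |t|\le BR^2\big\}=0 .
\]
\end{lemma}

\begin{proof}
Let $\eps=[u_0]_R\le1$, and let $z$ be the part of $u_0$ with frequencies $|\xi|\le1/R$. Then
\[
\|u_0-z\|_2\le\eps R,\qquad \|z\|_\infty\lesssim\eps R^{-2},\qquad \|\Delta z\|_2+\|z\|_4^2\lesssim\eps R^{-1}.
\]
Put $w=u-z$. We have $S(t)u_0-u_0\in C_tL^2$, and $\NN(u)\in L^2_{t,\rm loc}L^{3/2}_x$. The endpoint Strichartz estimate therefore gives $w\in C_tH^1$. Moreover,
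\[
i\partial_tw+D\Delta w+\NN(w)=-\NN'(z)w-\NN(z)-D\Delta z .
\]
Since $\IM\big(\overline{w_1}^{\,2}w_2+w_1^2\overline{w_2}\big)=0$, the term $\NN(w)$ does not contribute to the derivative of $\|w\|_2^2$. Hence
\[
\big|\tfrac{d}{dt}\|w\|_2\big|\lesssim\eps R^{-2}\|w\|_2+\eps R^{-1}.
\]
By Gronwall's lemma, $\|w(t)\|_2\lesssim_B\eps R$ for $|t|\le BR^2$. Thus $[u(t)]_R\lesssim_B\eps$, and $\eps\to0$ as $R\to\infty$.
\end{proof}

\subsection{Variational analysis}
We have $P(\Q)=\frac23H_*$ and $E_*=\frac16H_*$. H\"older's inequality and the sharp Sobolev inequality for each component give
\begin{equation}\label{GN}
|P(f)|\le\tfrac23H_*^{-1/2}H(f)^{3/2}.
\end{equation}
Their equality cases, and the compactness of optimizing sequences \cite{Lions}, give
\begin{equation}\label{stab}
E(f_n)\le E_*,\quad\delta(f_n)\to0\quad\Longrightarrow\quad \operatorname{dist}_{\dot H^1}(f_n,\GG\Q)\to0 .
\end{equation}
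In particular, $E(f)\le E_*$ and $H(f)=H_*$ force $f\in\GG\Q$. So $\A_\pm$ are invariant under the flow, and $\delta$ is bounded below on each level set of $E$ below $E_*$. By \eqref{GN},
\begin{equation}\label{coer}
H(f)\le H_*\quad\Longrightarrow\quad E(f)\ge\tfrac16H(f)\quad\text{and}\quad 2H(f)\ge3P(f).
\end{equation}
On $\A_+\cup\GG\Q$ we have $P\ge\frac23H_*$, so no solution in this set scatters.

For $Y$ as above, put
\[
H_Y(f)=\|\Pi\nabla f_1\|_2^2+\tfrac\kk2\|\Pi\nabla f_2\|_2^2,\qquad K_Y(f)=2H_Y(f)-\tfrac{\dim Y}2P(f).
\]

\begin{lemma}\label{sign}
Let $\dim Y\in\{5,6\}$. Then $K_Y\le-\frac14\delta$ on $\A_+$, and $K_Y>0$ on $\A_-\setminus\{0\}$.
\end{lemma}

\begin{proof}
If $Y=\R^6$, use $K_Y=2H-3P=6E-H$ and \eqref{GN}. Let $\dim Y=5$ and $f\neq0$, and set
\[
a=\frac{6(H-H_Y)}{H_*},\quad b=\frac{6H_Y}{5H_*},\quad p=\frac{3P}{2H_*},\quad \sigma=b-p .
\]
Then $a,b>0$ and $K_Y=\frac53H_*\sigma$. Dilate $f$ in the direction $Y^\perp$ so that $a$ and $b$ become equal, and apply \eqref{GN}. This gives $p^4\le ab^5$. The condition $E\le E_*$ reads $a\le2-b-4\sigma$. By convexity of $\sigma\mapsto(b-\sigma)^4$,
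\[
b^4-4b^3\sigma\le(b-\sigma)^4\le b^5(2-b-4\sigma).
\]
If $b=1$, this forces $\sigma=0$. In general it gives
\[
b(1-b)^2\le4\sigma(1-b)(1+b).
\]
So $\sigma$ has the sign of $1-b$, and $p-1=(b-1)-\sigma$ has the sign of $b-1$. If $b>1$, we also get $b-1\le8|\sigma|$.

On $\A_-$ we have $p<1$ by \eqref{GN}, and hence $\sigma>0$. On $\A_+$, the condition $E\le E_*$ gives $0<3\delta/H_*\le2(p-1)$. Thus $b>1$, $\sigma<0$ and $3\delta/H_*\le18|\sigma|$. This means $K_Y\le-\frac5{18}\delta$.
\end{proof}

\subsection{Virial identities}
Fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Put
\[
X_R=\chi\big(\tfrac{|y|}R\big)y,\qquad I_R(f)=\int X_R\cdot j(f)\,dx,\qquad m_R(f)=\int\chi\big(\tfrac{|x|}R\big)^2|f|^2dx .
\]
For a solution $u$,
\begin{equation}\label{vir}
\tfrac d{dt}I_R(u)=K_Y(u)+\EE_R(u),\qquad\tfrac d{dt}m_R(u)=J_R(u),
\end{equation}
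where
\begin{align*}
\EE_R(f)&=2\sum_{k,l}\int(\nabla X_R-\Pi)_{kl}\RE\big(\partial_k\overline{f_1}\partial_lf_1+\tfrac\kk2\partial_k\overline{f_2}\partial_lf_2\big)\\
&\quad-\tfrac12\int(\dv X_R-\dim Y)\RE(f_1^2\overline{f_2})-\tfrac12\int\Delta\dv X_R\,\big(|f_1|^2+\tfrac\kk2|f_2|^2\big),\\
J_R(f)&=2\int\nabla\big[\chi\big(\tfrac{|x|}R\big)^2\big]\cdot\IM\big(\overline{f_1}\nabla f_1+\kk\overline{f_2}\nabla f_2\big).
\end{align*}
These identities are direct computations for smooth solutions. They extend to all solutions by stability, since each functional is continuous on $\dot H^1$ by Hardy's inequality.

We have $\nabla X_R\le\Pi$ as symmetric matrices, so the first term of $\EE_R$ is nonpositive. All three integrands in $\EE_R$ vanish for $|y|<R$. Therefore
\begin{equation}\label{tail}
|\EE_R(f)|\lesssim\tau_R(f)^2+\tau_R(f)^3,\qquad
\tau_R(f):=\big\||\nabla f|+\tfrac{|f|}{|y|}\big\|_{L^2(|y|\ge R)}+\|f\|_{L^3(|y|\ge R)}\lesssim\|f\| .
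\end{equation}

\section{Spectral properties of the linearized operator}\label{S3}

Let $\LL h=-D\Delta h-\NN'(\Q)h$. This operator is symmetric for $\ip\cdot\cdot$, and its quadratic form is
\[
\F(h)=\ip{\LL h}h=H(h)-\RE\int Q\,\big(h_1^2+2\sqrt\kk\,h_1\overline{h_2}\big).
\]
We write $\F(h,h')=\ip{\LL h}{h'}$. Expanding the energy,
\begin{equation}\label{expand}
E(\Q+h)=E_*+\tfrac12\F(h)-\tfrac12P(h).
\end{equation}
The generators of $\GG$ are $Z_0=i\operatorname{diag}(1,2)$, $Z_k=\partial_k$ for $1\le k\le6$, and $Z_7=\Lambda=2+x\cdot\nabla$. The operator $\LL$ vanishes on $\ZZ=\operatorname{span}\{Z_a\Q\}$, and $\LL\Q=D\Delta\Q$. We put
\[
\alpha(h)=(\Q,h)_H=-\F(\Q,h),\qquad |h|_*=\operatorname{dist}_{\dot H^1}(h,\ZZ).
\]
Note that $\alpha$ vanishes on $\ZZ$.

\begin{lemma}\label{coercive}
Let $h^\perp$ be the projection of $h$ onto the $(\cdot,\cdot)_H$-orthogonal complement of $\R\Q\oplus\ZZ$. Then
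\[
\F(h)=-\alpha(h)^2/H_*+\F(h^\perp),\qquad \F(h^\perp)\sim\|h^\perp\|^2 .
\]
\end{lemma}

\begin{proof}
The identity follows from $\LL\Q=D\Delta\Q$. For the coercivity we diagonalize, as in \cite[Appendix A]{ACM}. Write $(h_1,\sqrt{\kk/2}\,h_2)=q_++iq_-$ with $q_\pm$ real. Then
\[
\F(h)=\sum_\pm\Big(\|\nabla q_\pm\|_2^2-\int Q\,q_\pm\cdot M_\pm q_\pm\Big),\qquad M_\pm=\begin{pmatrix}\pm1&\sqrt2\\ \sqrt2&0\end{pmatrix}.
\]
The eigenvalues of $M_+$ are $2$ and $-1$, and those of $M_-$ are $1$ and $-2$. The functions $\Q$, $\partial_k\Q$, $\Lambda\Q$ point along the eigenvector for $2$, and $Z_0\Q$ points along the eigenvector for $1$.

The problem $-\Delta f=\mu Qf$ in $\dot H^1(\R^6;\R)$ has discrete spectrum. Its first eigenvalue is $1$, with eigenfunction $Q$. Its second is $2$, with eigenfunctions $\Lambda Q$ and $\partial_kQ$; see \cite{BE}. Hence each of the four scalar forms is coercive under the stated orthogonality conditions.
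\end{proof}

The next lemma is a linearized virial identity.

\begin{lemma}\label{linvir}
For each $\eta>0$ there is a real-valued $\zeta\in C_c^\infty$ such that $\ell(h):=\ip{i\zeta}h$ vanishes on $\ZZ$ and
\[
|\ell(-i\LL h)-\alpha(h)|\le\eta|h|_*\qquad(h\in\dot H^1).
\]
\end{lemma}

\begin{proof}
The function $\zeta_0=\Lambda\Q+\Q\in H^1$ satisfies $\LL\zeta_0=D\Delta\Q$. It also satisfies $\ip{i\zeta_0}{Z_0\Q}=0$, because $\int Q(3Q+x\cdot\nabla Q)=0$. Choose a real $\zeta\in C_c^\infty$ close to $\zeta_0$ in $H^1$ with $\ip{i\zeta}{Z_0\Q}=0$. The other functions $Z_a\Q$ are real, so $\ell$ vanishes on $\ZZ$. Finally, $\ell(-i\LL h)-\alpha(h)=\F(\zeta_0-\zeta,h)$, which depends only on the class of $h$ modulo $\ZZ$.
\end{proof}

From now on $\eta$ is a fixed small constant.

\section{Modulation analysis}\label{S4}

\begin{proposition}\label{mod}
There is $\delta_0>0$ with the following property. If $E(f)=E_*$ and $\delta(f)<\delta_0$, then $f=g(\Q+h)$ with $h\perp\ZZ$ and
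\[
\|h\|\sim|\alpha(h)|\sim\delta(f).
\]
Along a solution, $g=(\theta,\lambda,x_0)$ and $\alpha$ are $C^1$ in time. In the variable $s$ defined by $ds=dt/\lambda^2$,
\begin{equation}\label{modeq}
|\theta_s|+|\lambda_s/\lambda|+|(x_0)_s/\lambda|+|\alpha_s|\lesssim\delta .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{stab} and the implicit function theorem, $f=g(\Q+h)$ with $h\perp\ZZ$ small. By \eqref{expand}, $\F(h)=O(\|h\|^3)$, so Lemma~\ref{coercive} gives $\|h\|\sim|\alpha|$. Also $H(f)-H_*=2\alpha+\|h\|^2$.

The orthogonality conditions pair $u(t)$ with smooth functions that decay like $|x|^{-6}$. So $g$ is $C^1$ in $t$, and
\begin{equation}\label{heq}
\partial_sh=-i\LL h+i\NN(h)+\sum_a\omega_aZ_a(\Q+h),\qquad\omega=\big(-\theta_s,(x_0)_s/\lambda,\lambda_s/\lambda\big).
\end{equation}
Pair this with $D\Delta Z_b\Q$. The Gram matrix of the $Z_a\Q$ is invertible, so $|\omega|\lesssim\delta+|\omega|\delta$, and hence $|\omega|\lesssim\delta$. Pairing with $D\Delta\Q$ then bounds $\alpha_s$.
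\end{proof}

\begin{lemma}\label{bounds}
If $E(f)=E_*$, then $|I_R(f)|\lesssim R^2\delta(f)$ and $|J_R(f)|\lesssim\delta(f)$, uniformly in $R$. If also $\delta(f)<\delta_0$, then
\[
|\EE_R(f)|\lesssim\big(\tau_R(f)+\delta(f)\big)\delta(f).
\]
\end{lemma}

\begin{proof}
By Hardy's inequality, $R^{-2}I_R$ and $J_R$ are quadratic forms on $\dot H^1$, bounded uniformly in $R$. This settles the case $\delta\ge\delta_0$, where $H\lesssim\delta$.

The functionals $I_R$, $J_R$ and $K_Y$ vanish on $\GG\Q$. By \eqref{vir}, so does $\EE_R$. If $\delta<\delta_0$, subtract the value at $g\Q$ and use $\|f-g\Q\|\lesssim\delta$. For $\EE_R$, each remaining term contains a factor $f-g\Q$ and another factor controlled by $\tau_R(f)+\delta$.
\end{proof}

\begin{proposition}\label{trap}
Take $\delta_0$ smaller if necessary. If $E(u)=E_*$ and $\delta(t)<\delta_0$ on $[0,T_+)$, then $T_+=\infty$, and $u(t)$ converges exponentially to an element of $\GG\Q$.
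\end{proposition}

\begin{proof}
We may assume $u_0\notin\GG\Q$, so that $\alpha$ never vanishes. If the range of $s$ were bounded, \eqref{modeq} would give $\lambda\sim1$ and $T_+<\infty$. This contradicts the bound $T_+-t\gtrsim\lambda(t)^2$ from the local theory. So $s$ ranges over $[0,\infty)$.

By \eqref{heq} and Lemma~\ref{linvir},
\[
\tfrac d{ds}\ell(h)=\alpha+O(\eta|\alpha|)+O_\zeta(\alpha^2),\qquad|\ell(h)|\lesssim_\zeta\delta .
\]
Thus $\ell(h)$ is monotone and bounded, and $\int_0^\infty\delta\,ds<\infty$. Hence $\delta\to0$ along a sequence, so $\ell(h)\to0$ and
\[
\int_s^\infty\delta\lesssim|\ell(h(s))|\lesssim\delta(s).
\]
It follows that $\int_s^\infty\delta\lesssim e^{-cs}$. By \eqref{modeq}, $\alpha\to0$ and $g\to g_\infty\in\GG$ exponentially in $s$. In particular $t\sim s$.
\end{proof}

\begin{lemma}\label{integrable}
Suppose $E(u)=E_*$, $T_+=\infty$ and $\int_0^\infty\delta(t)\,dt<\infty$. Then $\delta(t)\to0$.
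\end{lemma}

\begin{proof}
Choose $t_n\to\infty$ with $\delta(t_n)\to0$, and let $\lambda_n=\lambda(t_n)$. By \eqref{locmass},
\[
m_R(u(t_n))^{1/2}\le\lambda_n\|\Q\|_2+CR\,\delta(t_n).
\]
Integrate $|J_R|\lesssim\delta$ over $[t,t_n]$. Letting $n\to\infty$ and then $R\to\infty$, we get
\begin{equation}\label{massbd}
\|u(t)\|_2^2\le\|\Q\|_2^2\,\liminf_n\lambda_n^2+C\int_t^\infty\delta .
\end{equation}
If $\liminf\lambda_n=0$, the mass is finite and tends to zero, which is absurd. So $\lambda_n\ge c>0$.

As long as $\delta<\delta_0$, \eqref{modeq} gives $|\frac d{dt}\lambda^2|\lesssim\delta$ and $|\frac d{dt}\alpha|\lesssim\lambda^{-2}\delta$. For large $n$, a continuity argument now shows that $\lambda(t)\ge c/2$ and $\delta(t)\lesssim\delta(t_n)+\int_{t_n}^\infty\delta$ for all $t\ge t_n$.
\end{proof}

\section{Existence and uniqueness of special solutions}\label{S5}

By the implicit function theorem in $W$, the time-$t$ map $\Phi_t$ of the flow is smooth near $\Q$. Its derivative $U(t)$ at $\Q$ is the group generated by $-i\LL$. Differentiating the conservation of energy twice shows that $U(t)$ preserves $\F$. It also fixes $\ZZ$ pointwise, and $\overline{U(t)h}=U(-t)\bar h$.

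We find the stable direction by an invariant-cone argument of Pontryagin--Krein type.

\begin{lemma}\label{trich}
There are $\mu\in(0,1)$, a vector $e$ with $U(1)e=\mu e$ and $\alpha(e)=1$, and a closed $U(1)$-invariant complement of $\R e$ on which $\|U(-n)\|\lesssim1+n$ for integers $n\ge0$.
\end{lemma}

\begin{proof}
We first work in $\dot H^1/\ZZ$. By Lemma~\ref{coercive}, $|h|_*\lesssim|\alpha(h)|$ when $\F(h)\le0$. Hence the cone $\{\F\le0,\ \alpha>0\}$ is invariant under $U(t)$, and its section $\{\F\le0,\ \alpha=1\}$ is nonempty, convex and weakly compact. The map $h\mapsto U(1)h/\alpha(U(1)h)$ is weakly continuous on this section. By the Schauder--Tychonoff theorem it has a fixed point $e$, so $U(1)e=\mu e$ with $\mu>0$.

By Lemma~\ref{linvir}, $\ell(U(t)e)$ is strictly increasing. Thus $\mu\ne1$, and so $\F(e)=0$. The conjugate $\bar e$ has eigenvalue $1/\mu$, so we may assume $\mu<1$. Since $\mu\ne1$, adding a suitable element of $\ZZ$ makes $e$ an eigenvector in $\dot H^1$.

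The vector $e-\bar e$ is nonzero modulo $\ZZ$, and $\alpha(e-\bar e)=0$. Hence $-2\F(e,\bar e)=\F(e-\bar e)>0$. Therefore $\dot H^1=\R e\oplus\R\bar e\oplus X_c$, where
\[
X_c=\{h:\ \F(h,e)=\F(h,\bar e)=0\}
\]
is invariant. For $h\in X_c$, put $h'=h-\alpha(h)e$. Then $\alpha(h')=0$, so $|h'|_*^2\lesssim\F(h')=\F(h)$. Also $|\alpha(h)\F(e,\bar e)|=|\F(h',\bar e)|\lesssim|h'|_*$. Thus $\F(h)\sim|h|_*^2$ on $X_c$, and $|U(-n)h|_*\lesssim|h|_*$ there. At each step the $\ZZ$-component changes by $O(|h|_*)$. So the complement $\R\bar e\oplus X_c$ has the required property.
\end{proof}

\begin{proposition}\label{unique}
There are radial solutions $\G^\pm\in\A_\pm$ of finite mass and energy $E_*$ that converge exponentially to $\Q$ as $t\to+\infty$. Every solution other than $\Q$, radial or not, that converges exponentially to $\Q$ is a time translate of $\G^+$ or $\G^-$.
\end{proposition}

\begin{proof}
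For $\nu\in(\mu,1)$, let $\mathcal S_\nu$ be the space of sequences $(h_n)_{n\ge0}$ with $\sup\nu^{-n}\|h_n\|<\infty$. Let $\pi h$ be the $e$-coordinate of $h$ in the splitting of Lemma~\ref{trich}. Consider the $C^1$ map
\[
(h_n)\longmapsto\Big(\pi h_0,\ \big(h_{n+1}-\Phi_1(\Q+h_n)+\Q\big)_n\Big)
\]
from a neighborhood of $0$ in $\mathcal S_\nu$ to $\R\times\mathcal S_\nu$. Its derivative at $0$ is invertible. Indeed, one solves for the $e$-component forward from $n=0$, using $\mu<\nu$, and for the other component backward from $n=\infty$, using $\nu<1$.

So the initial points of the orbits that are close to $\Q$ in $\mathcal S_\nu$ form a $C^1$ curve $\mathcal C$ through $\Q$, tangent to $e$. The spaces $\mathcal S_\nu$ are nested, so the germ of $\mathcal C$ does not depend on $\nu$. Since $\alpha(e)=1$, the function $\alpha(\cdot-\Q)$ is a coordinate on $\mathcal C$, and $H-H_*=2\alpha+O(\alpha^2)$ there.

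Let $\G^\pm$ be solutions starting on $\mathcal C$ with $\pm\alpha>0$ small. They converge exponentially to $\Q$, so they have energy $E_*$ and lie in $\A_\pm$. They have finite mass by \eqref{massbd}.

If $u$ converges exponentially to $\Q$, choose $\nu$ close to $1$ to see that $u(t)\in\mathcal C$ for all large $t$. In particular, by continuity, $\G^+$ and $\G^-$ sweep out the two halves of $\mathcal C$ near $\Q$. This proves uniqueness.

Finally, let $\gamma\in O(6)$. For large $t$, both $\G^\pm(t)\circ\gamma$ and $\G^\pm(t)$ lie on $\mathcal C$, and they have the same coordinate. So $\G^\pm$ is radial.
\end{proof}

\section{Convergence for subcritical solutions}\label{S6}

Call a solution \emph{forward compact} if $u(t)=g(t)k(t)$ on $[0,T_+)$, where $g(t)=(\theta(t),\lambda(t),x(t))\in\GG$ and the closure $\K$ of $\{k(t)\}$ is compact in $\dot H^1$. Backward compactness is defined similarly. The first two results of this section apply to both $\A_-$ and $\A_+$.

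\begin{proposition}\label{liouville}
Let $u\neq0$ be a forward compact solution in $\A_-$ or $\A_+$. Then $T_+=\infty$, $E(u)=E_*$, and $\delta(t_n)\to0$ for some $t_n\to\infty$.
\end{proposition}

\begin{proof}
By \eqref{coer} and the conservation of energy, $0\notin\K$. Hence $\GG\K$ is closed, and $[k]_1\ge c>0$ on $\K$.

\emph{Step 1. Any solution that stays in $\GG\K$ for $t\ge0$ has $T_+=\infty$.} The local theory gives $T_+-t\gtrsim\lambda(t)^2$. If $T_+<\infty$, then $\lambda(t)\to0$, and \eqref{locmass} gives $m_R(u(t))\to0$ as $t\to T_+$. By \eqref{vir}, $|\frac d{dt}m_R^{1/2}|\lesssim R^{-1}$. Thus $m_R(u_0)^{1/2}\lesssim T_+/R$ for all $R$, which is absurd.

\emph{Step 2. There is a global solution $v$ in $\GG\K$ with bounded scale.} We have $[u(t)]_{\lambda(t)}\ge c$. So Lemma~\ref{low} shows that $\lambda$ is locally bounded and that
\begin{equation}\label{slow}
\lambda(t)^2=o(t)\qquad(t\to\infty).
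\end{equation}
Given times $t_n$, consider the rescaled solutions
\begin{equation}\label{resc}
u_n(s)=g(t_n)^{-1}u\big(t_n+\lambda(t_n)^2s\big).
\end{equation}
Along a subsequence, $u_n(0)$ converges in $\K$. If $t_n\to\infty$, then \eqref{slow} and stability show that the limiting solution stays in $\GG\K$ on its whole lifespan. It is global by Step 1.

Replace $u$ by this limit. Now \eqref{slow} holds in both time directions, so
\[
\sigma_n:=\sup_{t\in\R}\frac{\lambda(t)^2}{n+|t|}\longrightarrow0 .
\]
Choose $t_n$ with $\lambda(t_n)^2\ge\frac12\sigma_n(n+|t_n|)$. Then
\[
\lambda\big(t_n+\lambda(t_n)^2s\big)^2\le\sigma_n\big(n+|t_n|+\lambda(t_n)^2|s|\big)\le(2+\sigma_n|s|)\,\lambda(t_n)^2 .
\]
So a limit $v$ of \eqref{resc} is global and stays in $\GG\K$, with scale $\lambda\le2$.

\emph{Step 3. The orbit of $v$ is precompact in $H^1$ modulo translations.} By Proposition~\ref{negreg}, $\|P_{\le N}v(t)\|_2\lesssim N^{1/8}$ for $N\le1$. Therefore
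\[
\|v(t)\|_2\lesssim N^{1/8}+N^{-1}[k(t)]_{1/(N\lambda(t))}.
\]
If $\inf\lambda=0$, the conserved mass would vanish. Hence $\lambda\sim1$. The functions $\tilde v(t)=v(t,\cdot+x(t))$ form a precompact set in $\dot H^1$, and also in $L^2$ by the low-frequency bound.

By stability, the set $\{v(t+\tau,\cdot+x(t)):t\in\R,\ |\tau|\le1\}$ is precompact, and its closure does not contain $0$. Thus $|x(t+\tau)-x(t)|\lesssim1$ for $|\tau|\le1$. Interpolating linearly between integer times, we may assume $|x'(t)|\lesssim1$.

\emph{Step 4. The transversal virial.} Let $Y$ be a hyperplane orthogonal to the conserved momentum $\int j(v)$. By \eqref{vir},
\[
\tfrac d{dt}I_R(\tilde v)=K_Y(v)+\EE_R(\tilde v)-\int\big[(x'\cdot\nabla)X_R\big]\cdot j(\tilde v)\,dx .
\]
The field $(x'\cdot\nabla)X_R$ is uniformly bounded, and it equals $\Pi x'$ for $|y|\le R$. Since $\Pi x'\cdot\int j(\tilde v)=0$, the last term is $O\big(\int_{|y|\ge R}|j(\tilde v)|\big)$. By Step 3 and \eqref{tail},
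\[
\tfrac d{dt}I_R(\tilde v)=K_Y(v)+o(1)\quad\text{as }R\to\infty,\text{ uniformly in }t .
\]
As $|I_R(\tilde v)|\lesssim R$, we conclude that $\inf_t|K_Y(v(t))|=0$. So $K_Y(k)=0$ for some $k\in\K$. By Lemma~\ref{sign}, $H(k)=H_*$, and so $k\in\GG\Q$.

Hence the original solution has energy $E_*$ and satisfies $\inf_{t\ge0}\delta(t)=0$. Since $\delta(t)$ is continuous and positive, the infimum is approached as $t\to\infty$.
\end{proof}

\begin{lemma}\label{exit}
Let $u\ne0$ be a forward compact solution in $\A_\pm$. If $\G^\pm$ is not backward compact, then $u=\G^\pm$ up to $\GG$ and a time translation.
\end{lemma}

\begin{proof}
If $\delta(t)\le\delta_0/2$ for all large $t$, apply Propositions~\ref{trap} and~\ref{unique}. Otherwise, take $t_n$ from Proposition~\ref{liouville}. There are times $s_n<t_n$, with $s_n\to\infty$, such that $\delta(s_n)=\delta_0/2$ and $\delta\le\delta_0/2$ on $[s_n,t_n]$.

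Let $v$ be a limit of the solutions \eqref{resc} based at $s_n$. As in Step 2 above, $v$ is global and stays in $\GG\K$. Also $\delta(v(0))=\delta_0/2$, so $\delta(v)$ never vanishes. Since $\delta(t_n)\to0$, stability forces $(t_n-s_n)/\lambda(s_n)^2\to\infty$.

Hence $\delta(v(s))\le\delta_0/2$ for all $s\ge0$. By Propositions~\ref{trap} and~\ref{unique}, $v=\G^\pm$ up to $\GG$ and a time translation. But $v$ is backward compact, a contradiction.
\end{proof}

\begin{lemma}\label{Gminus}
The solution $\G^-$ is not backward compact.
\end{lemma}

\begin{proof}
Suppose it is. Then $\G^-$ is global, and $\G^-(t)=g(t)k(t)$ on $\R$ with $k(t)$ in a compact set that does not contain $0$. Since $c\le[\G^-(t)]_{\lambda(t)}\le\|\G^-\|_2/\lambda(t)$, the scale is bounded. Radial symmetry gives $|x(t)|\lesssim\lambda(t)$: otherwise, rotations would produce arbitrarily many disjoint balls, each carrying a fixed amount of kinetic energy.

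Take $Y=\R^6$, so that $K_Y=\delta$ along $\G^-$. By the above, $\tau_R(\G^-(t))\to0$ uniformly in $t$ as $R\to\infty$. Use Lemma~\ref{bounds} when $\delta$ is small, and \eqref{tail} otherwise. For a fixed large $R$, we get $|\EE_R|\le\delta/2$ at all times. Thus
\[
\tfrac d{dt}I_R(\G^-)\ge\tfrac12\delta\gtrsim R^{-2}|I_R(\G^-)| .
\]
Since $\delta>0$ and $I_R\to0$ as $t\to+\infty$, the function $I_R$ is negative. It therefore grows exponentially in size as $t\to-\infty$. This contradicts $|I_R|\lesssim R^2$.
\end{proof}

Let $L(e)$ be the supremum of $\|u\|_{L^4((T_-,T_+))}$ over the solutions in $\A_-$ with energy at most $e$. Put
\[
E_c=\sup\{e\le E_*:\ L(e)<\infty\}.
\]
By \eqref{coer} and the small data theory, $E_c>0$.

\begin{proposition}\label{sub}
Let $u$ be a solution in $\A_-$ with $\|u\|_{L^4([0,T_+))}=\infty$. Then $u$ is forward compact, and $u=\G^-$ up to $\GG$ and a time translation.
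\end{proposition}

\begin{proof}
First, any such solution with $E(u)=E_c$ is forward compact. To see this, apply Proposition~\ref{PS} to $u(t_n+\cdot)$ for an arbitrary sequence $t_n\to T_+$.

Suppose $E_c<E_*$. Choose solutions in $\A_-$ whose energies tend to $E_c$ and whose $L^4$ norms diverge on both sides of $t=0$. By Proposition~\ref{PS} and stability, we obtain a solution in $\A_-$ with energy $E_c$ and infinite forward $L^4$ norm. It is forward compact, which contradicts Proposition~\ref{liouville}.

Hence $E_c=E_*$. So $u$ has energy $E_*$ and is forward compact. Lemmas~\ref{exit} and~\ref{Gminus} complete the proof.
\end{proof}

\section{Convergence for supercritical solutions}\label{S7}

\subsection{Symmetric data}
Let $\Gamma$ be admissible, and let $Y$ be the orthogonal complement of its fixed vectors. Constants may now depend on $\Gamma$.

\begin{lemma}\label{ext}
If $f$ is $\Gamma$-invariant, then $\int_{|y|\ge R}|f|^3\lesssim[f]_R\,H(f)$.
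\end{lemma}

\begin{proof}
Let $F=(1-\chi(2|y|/R))f$. By Hardy's inequality, $\|\nabla F\|_2\lesssim\|f\|$. The refined Sobolev inequality of \cite{GMO} gives
\[
\|F\|_3^3\lesssim\|\nabla F\|_2^2\,\|F\|_{\dot B^{-2}_{\infty,\infty}}\lesssim\|\nabla F\|_2^2\ \sup_{x,r}r^{-1}\|F\|_{L^2(B(x,r))}.
\]
We show that the supremum is $O([f]_R)$. For $r\ge R/8$, this is \eqref{locmass}. Let $r<R/8$, and suppose the ball meets the support of $F$. Then $\rho:=|\Pi x|\ge3R/8$.

Near each point of the unit sphere of $Y$, two vector fields from the Lie algebra of $\Gamma$ are linearly independent. By compactness of the sphere, the orbit $\Gamma x$ contains at least $c(\rho/r)^2$ points at mutual distance at least $2r$, with $c$ independent of $x$. The balls of radius $r$ around these points lie in $B(x-\Pi x,2\rho)$. By invariance and \eqref{locmass},
\[
\int_{B(x,r)}|f|^2\lesssim\frac{r^2}{\rho^2}\int_{B(x-\Pi x,2\rho)}|f|^2\lesssim r^2[f]_R^2 .\qedhere
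\]
\end{proof}

\begin{lemma}\label{monotone}
For each $e\le E_*$ there is $\eps_0\in(0,1)$ with the following property. If $f\in\A_+$ is $\Gamma$-invariant, $E(f)=e$ and $[f]_R\le\eps_0$, then
\[
K_Y(f)+\EE_R(f)\le-\tfrac18\delta(f),\qquad|I_R(f)|\lesssim_e R^2\min\big\{\delta(f),H(f)^{1/2}\big\}.
\]
\end{lemma}

\begin{proof}
The bound by $H^{1/2}$ follows from \eqref{locmass}. The bound by $\delta$ is Lemma~\ref{bounds} if $e=E_*$, and follows from $H\lesssim_e\delta$ if $e<E_*$.

By Lemma~\ref{sign}, it remains to prove $\EE_R\le\delta/8$. Drop the first term of $\EE_R$, which is nonpositive. Then Lemma~\ref{ext} and \eqref{locmass} give
\[
\EE_R(f)\lesssim[f]_RH(f)+[f]_R^2\lesssim\eps_0H(f).
\]
For any fixed $\delta_1>0$, this suffices when $\delta\ge\delta_1$, provided $\eps_0$ is small. In particular, it covers the case $e<E_*$.

Now let $e=E_*$ and $\delta<\delta_1$, and write $f=g(\Q+h)$. Then $[\Q]_{R/\lambda}\lesssim\eps_0+\delta_1$, so $R/\lambda$ is large. For $\gamma\in\Gamma$, the invariance of $f$ shows that $g\Q$ and its image under $\gamma$ differ by $O(\delta_1)$ in $\dot H^1$. Hence $|\gamma x_0-x_0|\le\lambda$. Averaging over $\Gamma$ gives $|\Pi x_0|\le\lambda$.

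It follows that $\tau_R(f)\le\tau_R(g\Q)+C\delta_1$ is as small as we wish, if $\delta_1$ and $\eps_0$ are small. Lemma~\ref{bounds} now gives $|\EE_R|\le\delta/8$.
\end{proof}

\begin{proposition}\label{super}
Let $u$ be a $\Gamma$-invariant solution in $\A_+$ with $T_+=\infty$. Then $u=\G^+$ up to $\GG$ and a time translation.
\end{proposition}

\begin{proof}
Let $B$ be a large constant. For $T$ large, put $R^2=8T/B$ and $V(t)=-R^{-2}I_R(u(t))$. By Lemmas~\ref{low} and~\ref{monotone}, on $[0,8T]$ we have
\begin{equation}\label{ode}
V'\ge\frac{\delta}{8R^2},\qquad|V|\le C_0\delta,\qquad V^2\le C_0(H_*+\delta),
\end{equation}
with $C_0$ independent of $B$ and $T$.

Suppose $V$ reaches the value $C_1=(2C_0H_*)^{1/2}$. From then on $\delta\ge H_*$, so $V'\ge V^2/(16C_0R^2)$. Then $V$ becomes infinite within a time $16C_0R^2/C_1$, which is less than $4T$ if $B$ is large. Hence $V<C_1$ on $[0,4T]$. By \eqref{ode}, $\int_0^{4T}\delta\lesssim_uT$. So the averages
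\[
d(T)=\frac1T\int_T^{2T}\delta(t)\,dt
\]
are bounded for $T\ge1$.

Choose $t_1\in[T/2,T]$ with $\delta(t_1)\le d(T/2)$, and $t_2\in[2T,4T]$ with $\delta(t_2)\le d(2T)$. Integrating \eqref{ode} over $[t_1,t_2]$ gives
\[
d(T)\le\frac{64C_0}B\big(d(T/2)+d(2T)\big).
\]
Take $B\ge512C_0$. Then $D_n=\sup_{m\ge n}d(2^m)$ satisfies $D_n\le\frac14D_{n-1}$ for large $n$. Therefore $\int_0^\infty\delta\,dt<\infty$, and this forces $E(u)=E_*$. We conclude by Lemma~\ref{integrable} and Propositions~\ref{trap} and~\ref{unique}.
\end{proof}

\begin{corollary}\label{Gplus}
The solution $\G^+$ has $T_->-\infty$. In particular, it is not backward compact.
\end{corollary}

\begin{proof}
Take $\Gamma=O(6)$. Since $\G^+$ has finite mass, $[\G^+(t)]_R\le\eps_0$ at all times for a fixed large $R$. By Lemma~\ref{monotone}, $I_R(\G^+)$ is strictly decreasing.

If $T_-=-\infty$, then Proposition~\ref{super}, applied to the time reversal of $\G^+$, gives $\delta\to0$ as $t\to-\infty$. So $I_R(\G^+)\to0$ at both ends of $\R$, which is impossible. The last assertion follows from Proposition~\ref{liouville}.
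\end{proof}

\subsection{General data of finite mass}

\begin{proposition}\label{general}
Let $u$ be a solution in $\A_+$ with $u_0\in L^2$ and $T_+=\infty$. If $\sup_{t\ge0}\|u\|_{L^4([t,t+1])}<\infty$, then $u=\G^+$ up to $\GG$ and a time translation.
\end{proposition}

\begin{proof}
The Strichartz estimates at the $L^2$ level bound $u$ in $L^2_tL^3_x$ on unit intervals, uniformly. So each unit interval contains a time at which $H=2E+P$ is bounded. By Theorem~\ref{LWP}, $\|u\|_{W([t,t+1])}\le C$ for all $t\ge0$.

Let $\mathcal B$ be the set of initial data of global solutions that obey this bound for all $t\in\R$ and have mass at most $\|u_0\|_2^2$. It is invariant under translations and under the flow.

\emph{Step 1. Profiles.} Let $f_n\in\mathcal B$, or let $f_n=u(t_n)$ with $t_n\to\infty$. We apply the decomposition of G\'erard \cite{Ge}. Along a subsequence, there are nonzero profiles $\phi^j$, which are the weak limits of $f_n$ under pairwise orthogonal sequences of translations and dilations, and there is $\varrho\ge0$, such that
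\[
\lim H(f_n)=\sum_jH(\phi^j)+\varrho,\qquad\lim P(f_n)=\sum_jP(\phi^j).
\]
The mass bound prevents the scales from tending to infinity. So we may assume that each scale either equals $1$ or tends to $0$.

By Lemma~\ref{weak}, a profile of scale $1$ belongs to $\mathcal B$. By the same lemma, a profile of vanishing scale generates a solution in $W(\R)$. That solution scatters, so the profile has positive energy and does not lie in $\A_+\cup\GG\Q$.

Call $\phi^j$ \emph{large} if $H(\phi^j)\ge H_*$. By \eqref{coer}, the other profiles have $E>0$ and $2H-3P\ge0$. Since $2H-3P=6E-H$, a large profile exists whenever $\limsup(6E-H)(f_n)<0$.

\emph{Step 2. For $0\le e<E_*$, the set $\mathcal U=\{f\in\mathcal B:\ H(f)\ge H_*,\ E(f)\le e\}$ is empty.} Suppose not. Any sequence in $\mathcal U$ has large profiles, and the sum of their energies is at most $e$. So one of them, say $\phi$, has energy at most $e$. It must have scale $1$, and thus $\phi\in\mathcal U$.

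By weak lower semicontinuity, the mass therefore attains its minimum on $\mathcal U$. Let $\mathcal U'$ be the set of minimizers. For a sequence in $\mathcal U'$, the convergence to $\phi$ is strong in $L^2$. All other profiles then have vanishing scale, and hence positive energy. So $\phi\in\mathcal U'$ and $E(\phi)\le\lim E(f_n)$, with equality only if the convergence is strong in $\dot H^1$.

It follows that $E$ attains its minimum on $\mathcal U'$, and that the minimizers form a compact set modulo translations. This set is invariant under the flow. Since $e<E_*$, this contradicts Proposition~\ref{liouville}.

\emph{Step 3. The solution $u$ is forward compact.} Let $t_n\to\infty$. If $\delta(t_n)\to0$ along a subsequence, use \eqref{stab}. Otherwise, $f_n=u(t_n)$ has a large profile. By Steps 1 and 2, every large profile has energy at least $E_*$, and every other profile has positive energy. Since $E(u)\le E_*$, there is exactly one profile and $\varrho=0$. So a subsequence of $f_n$ converges strongly modulo $\GG$.

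Lemma~\ref{exit} and Corollary~\ref{Gplus} complete the proof.
\end{proof}

\section{Proof of the main result}\label{S8}

\begin{proof}[Proof of Theorem~\ref{special}]
Proposition~\ref{unique} provides $\G^\pm$, and Corollary~\ref{Gplus} gives the blow-up of $\G^+$. Suppose $\G^-$ had infinite $L^4$ norm in negative time. By Proposition~\ref{sub}, applied to its time reversal, it would be backward compact. This contradicts Lemma~\ref{Gminus}. So $\G^-$ is global and scatters as $t\to-\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(i) If $\|u\|_{L^4((T_-,T_+))}<\infty$, then $u$ is global and scatters in both directions. Otherwise, Proposition~\ref{sub} applies to $u$ or to its time reversal. Then $u=\G^-$ up to the symmetries, and $u$ is global by Theorem~\ref{special}.

(ii) This follows from \eqref{stab}.

(iii) Apply Proposition~\ref{super} in case (a), and Proposition~\ref{general} in case (b), to both $u$ and its time reversal.
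\end{proof}

\appendix

\section{The Palais--Smale condition}

The following is the usual compactness step \cite{KM,KV,GMXZ}. We include a proof because it is needed for all $\kk$, without symmetry, and up to the threshold.

\begin{proposition}\label{PS}
Let $u_n$ be solutions in $\A_-$ with $E(u_n)\to E_c$, whose $L^4$ norms on $(T_-(u_n),0]$ and on $[0,T_+(u_n))$ both diverge. Then a subsequence of $f_n=u_n(0)$ converges in $\dot H^1$ modulo $\GG$.
\end{proposition}

\begin{proof}
By the remarks after Theorem~\ref{LWP}, $\|S(t)f_n\|_{L^4(\R)}\gtrsim1$. We apply the inverse Strichartz inequality \cite[Section 4]{KVc} to one component. It states that, after translating, dilating and passing to a subsequence, $S(t_n)f_n\rightharpoonup\phi\ne0$ for some times $t_n$. We may assume that $t_n\equiv0$ or $t_n\to\pm\infty$.

Put $r_n=f_n-S(-t_n)\phi$, and let $U$ be the solution with $\|U(-t_n)-S(-t_n)\phi\|\to0$. Then
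\[
H(f_n)=H(\phi)+H(r_n)+o(1),\qquad E(f_n)=E(U)+E(r_n)+o(1).
\]
The decoupling of $P$ used here follows from Rellich's theorem if $t_n\equiv0$, and from $\|S(-t_n)\phi\|_3\to0$ otherwise.

Suppose $r_n\to0$. If $t_n\to\pm\infty$, the $L^4$ norm of $S(t)f_n$ on one half-line tends to zero, which contradicts the hypothesis. So $t_n\equiv0$, and we are done.

Suppose instead that $\|r_n\|\ge c>0$ along a subsequence. By \eqref{coer}, $U$ and $r_n$ lie in $\A_-$ for large $n$, with energies at most $E_c-c'$ for some $c'>0$. So $U$ is in $W(\R)$, and the solutions $V_n$ with $V_n(-t_n)=r_n$ are bounded in $W(\R)$. Let $V$ be a limit of $V_n$ given by Lemma~\ref{weak}. We have
\[
V_n(t)=S(t+t_n)r_n+i\int_{-t_n}^tS(t-\tau)\NN(V_n)\,d\tau .
\]
Here $S(t_n)r_n\rightharpoonup0$, and $\nabla\NN(V_n)\rightharpoonup\nabla\NN(V)$ in $L^2_tL^{3/2}_x$. By the Strichartz estimates we may pass to the weak limit. Thus $V$ has zero initial data or zero scattering data, and so $V=0$.

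Therefore $V_n\to0$ in $L^2_{\rm loc}(\R;H^1_{\rm loc})$. Approximate $U$ by test functions in $L^2_t\dot W^{1,3}_x$ and use \eqref{bil}. This gives
\[
\big\|\nabla\big(\NN(U+V_n)-\NN(U)-\NN(V_n)\big)\big\|_{L^1_tL^2_x}\to0 .
\]
Since $(U+V_n)(-t_n)=f_n+o(1)$, stability bounds $u_n$ in $W(\R)$. This is a contradiction.
\end{proof}

\section{Negative regularity}

The argument is that of Killip and Visan \cite{KV}; see also \cite{GMXZ}. Below, $L,M,N$ are dyadic numbers, and $v_N=P_Nv$ are the Littlewood--Paley pieces of $v$.

\begin{proposition}\label{negreg}
Let $v(t)=g(t)k(t)$ be a global solution, with $k(t)$ in a compact subset of $\dot H^1$ and $\lambda(t)$ bounded on $\R$. Then $\sup_t\|P_{\le N}v(t)\|_2\lesssim_v N^{1/8}$ for $N\le1$.
\end{proposition}

\begin{proof}
For each $\eps>0$, the function $v(T)$ lies within $\eps$ in $\dot H^1$ of a function whose $L^1$ norm is at most $C_\eps$, uniformly in $T$. The dispersive estimate then shows that $S(-T)v(T)\rightharpoonup0$ as $T\to\pm\infty$. So, with weak limits and for either choice of sign,
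\begin{equation}\label{duh}
v_N(t)=-i\lim_{T\to\pm\infty}\int_t^TS(t-\tau)P_N\NN(v(\tau))\,d\tau .
\end{equation}
For $1\le r\le2$, the dispersive and Bernstein estimates give
\begin{equation}\label{disp}
\|S(\tau)P_Nf\|_{r'}\lesssim(|\tau|+N^{-2})^{-6(\frac1r-\frac12)}\|P_Nf\|_r .
\end{equation}

\emph{Step 1. We have $v\in L^\infty_tL^{14/5}_x$.} Put
\[
\eps_N=N\sup_t\|v_N\|_2,\qquad A_N=N^{-1/2}\sup_t\|v_N\|_4\lesssim\eps_N .
\]
The numbers $\eps_N$ are bounded. They tend to $0$ as $N\to0$, because $\lambda$ is bounded. Use \eqref{duh} and \eqref{disp} with $r=\frac43$, and place the factor of higher frequency in $L^2$. This gives
\[
A_N\lesssim\sum_{M\ge N/8}\Big(\frac NM\Big)^{1/2}\eps_M\sum_{L\le M}\Big(\frac LM\Big)^{1/2}A_L .
\]
Choose $N_0\le1$ so that $\eps_M\le\eps$ for $M\le N_0$, with $\eps$ small. The terms with $M>N_0$ contribute $O((N/N_0)^{1/2})$. For $\beta>0$, the finite quantity $A^\beta=\sup_{N\le N_0}A_N/\max(N,\beta)^{2/5}$ therefore satisfies
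\[
A^\beta\le C(N_0)+C\eps A^\beta .
\]
Letting $\beta\to0$, we get $\|v_N\|_4\lesssim N^{9/10}$ for $N\le1$. Interpolation with $\|v_N\|_2\lesssim N^{-1}$ gives $\|v_N\|_{14/5}\lesssim N^{3/35}$. For $N\ge1$, Bernstein's inequality gives $\|v_N\|_{14/5}\lesssim N^{-1/7}$. Now sum over $N$.

\emph{Step 2. The double Duhamel argument.} Put $c_N=\sup_t\|v_N\|_2$. Pair the two formulas \eqref{duh}, and use \eqref{disp} with $r=\frac76$:
\[
c_N^2\lesssim\int_0^\infty\!\!\int_0^\infty(\tau+\tau'+N^{-2})^{-15/7}d\tau\,d\tau'\ \sup_t\|P_N\NN(v)\|_{7/6}^2 .
\]
Since $\frac67=\frac12+\frac5{14}$, Step 1 gives
\[
c_N\lesssim N^{1/7}\sum_{M\ge N/8}c_M .
\]
We start from $c_N\lesssim N^{-1}$. Seven iterations give $c_N\lesssim1$ for $N\le1$. One more gives $c_N\lesssim N^{1/7}\log(2/N)$, which proves the claim.
\end{proof}

\end{document}
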